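\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{namedinner}{\namedtitle}
\newcommand{\namedtitle}{}
\newenvironment{named}[1]{\renewcommand{\namedtitle}{#1}\begin{namedinner}}{\end{namedinner}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\oo}{^\circ}
\newcommand{\Gh}{\widehat G}
\newcommand{\PP}{\mathcal P}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Toral rank and algebraicity in groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a trichotomy for arbitrary simple groups of finite Morley rank on
which a $2$-torus of Pr\"ufer rank $n\ge5$ acts faithfully. The group is
algebraic, or some simple section of Pr\"ufer rank at least $3$ has a
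strongly embedded subgroup, or some proper non-algebraic simple section
admits such an action in rank $n-3$. No inductive hypothesis is made. For
groups without unipotent torsion, the generic case of the Algebraicity
Conjecture reduces to toral ranks $3$, $4$ and $5$, whatever happens in
lower ranks and in degenerate type.
\end{abstract}

\section*{Introduction}

A group has finite Morley rank when its definable sets carry a finite
dimension which behaves much like the dimension of varieties \cite{BN}.
Algebraic groups supply the standard examples, and the subject is organized
around the expectation that they supply all the simple ones.

\begin{named}{Algebraicity Conjecture}[Cherlin, Zilber]
Every infinite simple group of finite Morley rank is isomorphic to an
algebraic group over an algebraically closed field.
\end{named}

This is open in general \cite{Te}. It is a theorem for groups containing an
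infinite elementary abelian $2$-subgroup \cite{ABC}. The other groups are
said to have \emph{$2^\perp$ type}. They are of \emph{odd type} if they
contain involutions and of \emph{degenerate type} otherwise.

The classification theorems in odd type depend on strong assumptions about
proper sections. A simple group of Pr\"ufer $2$-rank at least $3$ is
algebraic if all its proper simple sections are algebraic
\cite{Bu,BBN,BCJ}. Burdges and Cherlin have shown that such a group is
algebraic or has a strongly embedded subgroup under two weaker assumptions
(see \cite{Ch24}): its proper simple sections of odd type are algebraic,
and $2$-tori act trivially on its degenerate simple sections. These
assumptions exclude exactly the small configurations which no one has been
able to eliminate. Thus one exotic group of Pr\"ufer rank $1$, or one
action of $\mathbb Z(2^\infty)$ on a degenerate simple group, would block
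the known arguments for every group involving it.

Our aim is to show that small counterexamples cause no obstruction in high
rank. We measure size as follows.

\begin{definition}
The \emph{toral rank} of a simple group $L$ is the supremum of the Pr\"ufer
ranks of $2$-tori contained in definable groups of automorphisms of $L$.
\end{definition}

The first section shows that a group with a large $2$-torus is generated by
the centralizers of its subtori, unless it has a strongly embedded
subgroup. Under the hypotheses used later, the exceptions have a special
form. We call a simple group \emph{exceptional} if it has a strongly
embedded subgroup, its Sylow $2$-subgroups are $2$-tori, its Weyl group is
nontrivial of odd order, and it contains a nontrivial unipotent
$r$-subgroup for some odd prime $r$.

The next three sections analyze these centralizers. The second eliminates a
solvable signalizer, the third eliminates their non-algebraic composition
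factors, and the fourth identifies the group. Together they give the
following, which is our main result.

\begin{named}{Theorem 5}
Let $G$ be a simple group of finite Morley rank whose toral rank is at
least $n$, where $n\ge5$. Then one of the following holds.
\begin{enumerate}
\item $G$ is algebraic.
\item Some simple section of $G$ of odd type and Pr\"ufer rank at least $3$
has a strongly embedded subgroup.
\item Some proper non-algebraic simple section of $G$ has toral rank at
least $n-3$.
\end{enumerate}
\end{named}

At the cost of a wider gap, proper sections can be removed from the second
alternative.

\begin{named}{Corollary \ref{cor:dyadic}}
Let $G$ be simple and $d\ge1$. Suppose that the proper non-algebraic simple
sections of $G$ have toral rank at most $d$, and that $G$ has toral rank at
least $2d+2$. Then $G$ is algebraic or exceptional. In particular $G$ is
algebraic if it has no unipotent torsion.
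\end{named}

This separates the generic case from the low rank problems.

\begin{named}{Corollary \ref{cor:reduction}}
Consider simple groups of finite Morley rank without unipotent torsion. If
those of toral rank $3$, $4$ and $5$ are algebraic, then so are all those
of toral rank at least $3$.
\end{named}

For a minimal counterexample among groups with involutions we get a sharper
bound. The theorem of Burdges and Cherlin provides a nontrivial toral action
on a degenerate section. We obtain an action which is nearly faithful.

\begin{named}{Corollary \ref{cor:Lstar}}
Let $G$ be simple of odd type and Pr\"ufer rank $n\ge4$, and suppose that
its proper simple sections with involutions are algebraic. Then $G$ is
algebraic or exceptional, or some degenerate simple section of $G$ has
toral rank at least $n-2$.
\end{named}

These results fall short of the conjecture itself. We do not eliminate
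exceptional groups, and we do not settle any one toral rank
unconditionally.

Several of the methods have earlier models. The torality and Weyl group
theorems of \cite{BC} are used in \S1, where the construction of a strongly
embedded subgroup follows \cite{BBN,BCg}. The subgroups $\Delta(S)$ of \S2
imitate the $k$-balance of Gorenstein and Walter \cite{GW}, and the
uniqueness argument there is the one in Borovik's nilpotent signalizer
functor theorem \cite[Appendix~B]{BN}. Terminal factors are modeled on the
terminal components of finite group theory \cite{As}. The identification in
\S4 follows the plan of Berkman and Borovik \cite{BB}. The new difficulty
is that the local subgroups contain simple groups about which essentially
nothing is known, not even that their outer automorphism groups are
solvable. Section 3 deals with this.

Standard facts used without a reference are in \cite{BN}.

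\section{Generation}\label{sec:generation}

We work in a fixed structure of finite Morley rank. Apart from $2$-tori and
Sylow $2$-subgroups, all subgroups, sections and actions are definable.
Simple groups are infinite. We write $d(X)$ for the definable hull of $X$,
and $\sigma(H)$ and $F(H)$ for the largest connected normal solvable and
nilpotent subgroups of $H$. A proper subgroup $M$ is \emph{strongly
embedded} if it contains an involution and $M\cap M^g$ contains none for
$g\notin M$.

A \emph{subtorus} of a $2$-torus is a divisible subgroup. Its rank and
corank are Pr\"ufer ranks. We write $S\wedge S'$ for the largest subtorus
of $S\cap S'$. If $S$ acts on $H$ we put
\[ H_S=C\oo_H(S). \]

\begin{fact}\label{fact:tori}
Let $H$ be a group of finite Morley rank.
\begin{enumerate}
\item The maximal $2$-tori of $H$ are conjugate under $H\oo$ \cite{Ch05},
and $N(S)/C(S)$ is finite for every $2$-torus $S$.
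\item Sylow $2$-subgroups of $H$ map onto Sylow $2$-subgroups in quotients
\cite{PW}. Hence $2^\perp$ type passes to sections, and maximal $2$-tori
map onto maximal $2$-tori.
\item If $H$ is connected and has no nontrivial unipotent $p$-subgroup,
then each $p$-element lies in a $p$-torus, and in every maximal $p$-torus
that it centralizes \cite[Theorem 3 and its corollary]{BC}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:cover}
Let a $2$-torus $S$ act on a connected group $H$, and let $N$ be an
$S$-invariant normal subgroup. Then $(H/N)_S=H_SN/N$. Consequently
$H=[H,S]H_S$ and $[H,S]=[H,S,S]$.
\end{lemma}

\begin{proof}
We may suppose that $S$ centralizes $H/N$. Let $D=d(S)$. Then $ND$ is
normal in $H\rtimes D$. Take a maximal $2$-torus $S_1\ge S$ of $ND$. The
Frattini argument and connectedness give $HD=ND\cdot N\oo(S_1)$, and
$N\oo(S_1)$ centralizes $S$. So $H=NH_S$. For the last assertions take
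$N=[H,S]$.
\end{proof}

\begin{fact}\label{fact:standard}\leavevmode
\begin{enumerate}
\item A connected solvable group has nilpotent derived subgroup. On a
minimal abelian module it acts trivially, or by scalars of an algebraically
closed field whose additive group is that module \cite[Ch.~9]{BN}.
\item A definable group of automorphisms of a simple algebraic group
consists of products of inner and graph automorphisms
\cite[Theorem 8.4]{BN}. If it is connected, it is inner.
\item A perfect central extension of finite Morley rank of a simple
algebraic group is a quasisimple algebraic group \cite{AC}.
\item If a four-group $U$ acts on a connected group $H$ without
involutions, then $H=\gen{C\oo_H(u):1\ne u\in U}$ \cite{BBC}.
\end{enumerate}
\end{fact}

We now fix the setting for \S\S1--4. A \emph{toral pair} $(G,T)$ consists
of a simple group $G$ of $2^\perp$ type and a nontrivial $2$-torus $T$ of
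automorphisms of $G$ which is a maximal $2$-torus of
\[ \Gh=G\cdot d(T)\le\operatorname{Aut}(G). \]
The group $\Gh$ is connected of $2^\perp$ type, $\Gh/G$ is abelian, and
every nontrivial normal subgroup of $\Gh$ contains $G$. Let $n$ be the rank
of $T$. The letter $S$, with or without decoration, denotes a subtorus of
$T$. We abbreviate $\Gh_S$ to $G_S$ and put
\[ \Gamma=\gen{G_S:S\ne1}. \]
A subgroup of $\Gh$ is \emph{local} if it is connected, contains $T$, and
does not contain $G$. Each $G_S$ with $S\neq1$ is local.

A \emph{factor} of a connected group $H$ is a simple group $H_1/H_2$, where
$H_1$ and $H_2$ are normal in $H$ and $H_1$ is connected. Factors with the
same centralizer in $H$ are identified. The group $H$ has a series of
connected normal subgroups whose quotients are abelian, or quasisimple with
finite center, and each factor comes from exactly one quasisimple quotient.
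A connected normal subgroup lies in $\sigma(H)$ if and only if it acts
trivially on all factors.

The factors of a local subgroup are proper sections of $G$. We call such a
factor $L$ \emph{exotic} if it is not algebraic. Its \emph{kernel} $S_L$ is
the largest subtorus of $T$ acting trivially on it.

Suppose instead that $L$ is an algebraic factor of a local subgroup $H$.
Its algebraic structure is definable \cite{Po}, its characteristic is not
$2$, and $H/C_H(L)=L$. The image of $T$ is the $2$-primary torsion of a
maximal algebraic torus. Hence each root $SL_2$-subgroup of $L$ is
centralized by a subtorus of corank $1$. By Lemma \ref{lem:cover}, the
image of $H_S$ in $L$ is the Levi subgroup $L_S$.

A connected group $H$ on which $T$ acts is \emph{$e$-generated} if it is
generated by the groups $H_S$ with $S$ of corank at most $e$.

\begin{lemma}\label{lem:gen}
Let $e\ge1$ and let $H$ be a connected $T$-invariant subgroup of a local
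subgroup. If all exotic factors of $Hd(T)$ are $e$-generated, so is $H$.
An exotic factor without involutions is $1$-generated.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cover} the property of being $e$-generated is preserved
by extensions. A $d(T)$-minimal abelian section is centralized by a
subtorus of corank at most $1$, by Fact \ref{fact:standard}(1). An
algebraic factor is generated by its root $SL_2$-subgroups. This proves the
first claim.

For the second, let $T$ act on any connected group $L$ without involutions,
and argue by induction on its Morley rank. If $T/C_T(L)$ has rank at most
$1$ there is nothing to prove. Otherwise it contains a four-group, and Fact
\ref{fact:standard}(4) generates $L$ by proper connected $T$-invariant
subgroups.
\end{proof}

In particular, connected solvable $T$-invariant subgroups of $\Gh$ are
$1$-generated.

\begin{named}{Theorem 1}
Let $(G,T)$ be a toral pair with $n\ge3$, in which all exotic factors of
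local subgroups are $(n-1)$-generated. If $\Gamma\ne\Gh$, then $T\le G$ and
$G$ has a strongly embedded subgroup. If in addition all these exotic
factors have nontrivial kernels, then $G$ is exceptional.
\end{named}

\begin{proof}
By Lemma \ref{lem:gen}, $\Gamma$ contains every local subgroup. It does not
contain $G$, so it is not normal in $\Gh$. Let $M=N_{\Gh}(\Gamma)$. Then
$M\oo$ is local, so $M\oo=\Gamma$. Clearly $N(T)\le M$. For $1\ne t\in T$
the group $C\oo(t)$ is local, and the Frattini argument gives $C(t)\le M$.

Let $i$ be an involution of $M$. After conjugating in $\Gamma$ we may
suppose that $i$ normalizes $T$. As $n\ge3$, it centralizes a four-group
$U\le T$. By Sylow theory in $C(i)$, the group $U$ normalizes a maximal
$2$-torus $T_i$ of $C(i)$. By Fact \ref{fact:tori}(3), $T_i$ contains $i$
and is maximal in $\Gh$. In the endomorphism ring of $T_i$ we have
\[ 2=\sum_{1\ne u\in U}(1+u)-\sum_{u\in U}u . \]
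Hence $T_i$ is generated by subtori each centralized by some $u\ne1$. Thus
$T_i\le\Gamma$, and $T_i$ is $\Gamma$-conjugate to $T$. It follows that
$C(i)\le M$.

Now $\Gamma$ is generated by the connected centralizers of the nontrivial
subtori of any one of its maximal $2$-tori. If an involution $i$ lies in
$M\cap M^g$, then $T_i\le\Gamma\cap\Gamma^g$, so $\Gamma=\Gamma^g$ and
$g\in M$. Therefore $M$ is strongly embedded in $\Gh$.

All involutions of $\Gh$ are then conjugate \cite[Theorem 10.19]{BN}. Since
$N(T)$ controls fusion in $T$, we have:
\begin{equation}\label{eq:trans}
\text{$N(T)$ is transitive on the involutions of $T$.}
\end{equation}
In particular $T$ has no proper nontrivial $N(T)$-invariant subtorus. The
product of two distinct involutions of $T$ lies in $G$, because $\Gh/G$ is
abelian. So $G$ contains a nontrivial $2$-torus, whence $T\le G$ and
$\Gh=G$.

Now assume the additional hypothesis. Let $\bar\Gamma$ be the quotient of
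$\Gamma$ by its largest connected normal subgroup without involutions. We
claim that $\bar T$ is central in $\bar\Gamma$. Take a minimal nontrivial
connected normal subgroup $A$ of $\bar\Gamma$. It contains involutions, and
so contains a nontrivial $2$-torus. If $A$ is abelian, that torus is
central in $\bar\Gamma$, and the claim follows from \eqref{eq:trans}.

Suppose $A$ is quasisimple, of Pr\"ufer rank $k$, with $m$ conjugates under
$M$. These conjugates commute and meet $\bar T$ in maximal $2$-tori. By
\eqref{eq:trans} those tori generate $\bar T$ and contain all its
involutions. So $n=km$ and $2^{km}-1\le m(2^k-1)$, which forces $m=1$. Thus
$T$ has trivial kernel on $A/Z(A)$, and $A$ is algebraic. By Fact
\ref{fact:standard}(2), $N(T)$ acts on its cocharacter lattice $Y$ as a
finite group. It therefore preserves an integer-valued quadratic form on
$Y$ which takes an odd value. By \eqref{eq:trans} the induced form on
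$Y/2Y$ has no nontrivial zero. This contradicts the Chevalley--Warning
theorem, as $n\ge3$. The claim follows.

By Fact \ref{fact:tori}(3), $T$ is now a Sylow $2$-subgroup of $\Gamma$.
A nontrivial $2$-element $s\in M$ lies in a $2$-torus of $G$. That torus
centralizes the involution of $\gen s$, so lies in $M\oo=\Gamma$. As
$N(T)\le M$, it follows that $T$ is a Sylow $2$-subgroup of $G$.

Let $D\ge T$ be a maximal decent torus. All $2$-elements of $N(D)$ lie in
$T$, so the Weyl group $N(D)/C\oo(D)$ has odd order. It is nontrivial by
\eqref{eq:trans}, since $N(T)=C(T)N(D)$. By \cite[Theorem 5]{BC}, $G$
contains a nontrivial unipotent $r$-subgroup, where $r$ is the least prime
dividing its order. So $G$ is exceptional.
\end{proof}

\begin{corollary}\label{cor:twogen}
Let $(G,T)$ be a toral pair with $n\ge3$. Suppose that no simple section of
$G$ of Pr\"ufer rank at least $3$ has a strongly embedded subgroup. Then
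all factors of local subgroups are $2$-generated, and $\Gamma=\Gh$.
\end{corollary}

\begin{proof}
Suppose $L$ is such a factor, not $2$-generated, and of least Morley rank.
The image $\bar T$ of $T$ in $\operatorname{Aut}(L)$ has rank at least $3$,
and $(L,\bar T)$ is a toral pair by Fact \ref{fact:tori}(2). The factors of
its local subgroups are smaller factors of local subgroups of $\Gh$, so
they are $2$-generated. By Theorem 1 and our hypothesis, $\widehat L$ is
generated by local subgroups. Hence it is $2$-generated, by Lemma
\ref{lem:gen}. Since $\widehat L_S=L_S\,d(\bar T)$, the groups $L_S$ with
$S$ of corank at most $2$ generate a nontrivial normal subgroup of
$\widehat L$. So $L$ is $2$-generated, a contradiction. Finally apply
Theorem 1 to $(G,T)$.
\end{proof}

\section{Signalizers}\label{sec:signalizers}

In this section and the next two we fix an integer $e\ge1$ and assume the
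following.

\begin{named}{Hypothesis $H(e)$}
The pair $(G,T)$ is a toral pair with $n\ge e+3$ and $\Gamma=\Gh$. Every
exotic factor of a local subgroup is $e$-generated and has kernel of rank
at least $e+2$.
\end{named}

By Lemma \ref{lem:gen}, $\Gh$ is generated by the $G_S$ with $S$ of corank
at most $e$. This gives the principle behind all our contradictions:
\begin{equation}\label{eq:simple}
\parbox{.82\textwidth}{A subgroup of a local subgroup is trivial if it is
normalized by every $G_S$ with $S$ of corank at most $e$.}
\end{equation}

Call a subtorus \emph{big} if its corank is at most $e+1$. A big subtorus
$S$ has rank at least $2$, and $S\wedge S_L\ne1$ for every exotic factor
$L$ of a local subgroup. Let $\PP$ be the set of subtori of corank at most
$1$. For $S\ne1$ define
\[
\Delta(S)=\Bigl(\bigcap_{1\ne S'\le S}\sigma(G_{S'})\Bigr)\oo,\qquad
\Theta(S)=\Bigl(\bigcap_{1\ne S'\le S}F(G_{S'})\Bigr)\oo .
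\]
These are definable normal subgroups of $G_S$.

\begin{named}{Theorem 2}
Under $H(e)$, we have $\Delta(S)=1$ for every big subtorus $S$.
\end{named}

We first show that these subgroups stay in the radical when they are
intersected with other local subgroups.

\begin{lemma}\label{lem:balance}
Let $H$ be local and $S\ne1$.
\begin{enumerate}
\item The group $(\Delta(S)\cap H)\oo$ acts trivially on every exotic
factor $L$ of $H$ with $S\wedge S_L\ne1$. If $S$ has rank at least $2$, it
also acts trivially on every algebraic factor.
\item If $S$ is big, then $(\Delta(S)\cap H)\oo\le\sigma(H)$ and
$(\Theta(S)\cap H)\oo\le F(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad 1.} Let $Y=(\Delta(S)\cap H)\oo$. Then $Y\le\sigma(H_{S'})$
whenever $1\ne S'\le S$. For $L$ exotic take $S'=S\wedge S_L$. The image of
$H_{S'}$ in $\operatorname{Aut}(L)$ contains $L$, so it has no nontrivial
solvable normal subgroup. Hence $Y$ acts trivially.

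For $L$ algebraic, let $E$ be a root $SL_2$-subgroup and choose
$1\ne S'\le S$ centralizing $E$. The image of $Y$ lies in the radical of the
Levi subgroup $L_{S'}$, so it centralizes $E$. These groups $E$ generate
$L$.

\emph{Ad 2.} The first inclusion follows from (1). Let
$Y=(\Theta(S)\cap H)\oo$, so that $Y\le\sigma(H)$. Take a series of
$\sigma(H)$ whose quotients are minimal modules for the connected solvable
group $\sigma(H)d(T)$, and let $A$ be one of them. By Fact
\ref{fact:standard}(1), some subtorus $1\ne S'\le S$ centralizes $A$. Then
$\sigma(H)_{S'}$ covers $A$, while $Y\le F(H_{S'})$. So $Y$ acts
nilpotently on $A$. As it acts by scalars, it acts trivially. The elements
of $\sigma(H)$ acting trivially on all the quotients form a nilpotent
normal subgroup of $\sigma(H)$. Hence $Y\le F(\sigma(H))\le F(H)$.
\end{proof}

A \emph{balanced family} $\kappa$ assigns to each big $S$ a connected
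normal subgroup $\kappa(S)$ of $G_S$, in such a way that
$\kappa(S)_{S'}=\kappa(S')$ whenever $S\le S'$. For such a family,
\begin{equation}\label{eq:weights}
\kappa(S)_{S'}=\kappa(SS')\le\kappa(S')
\qquad\text{for $S$ big and $S'\in\PP$.}
\end{equation}
Both $\Delta$ and $\Theta$ are balanced families. Indeed, for $S\le S'$ the
inclusion $\Delta(S')\le\Delta(S)_{S'}$ holds by definition. The reverse
inclusion is Lemma \ref{lem:balance}(2), applied to the groups $G_{S''}$
with $1\ne S''\le S'$. The same argument applies to $\Theta$.

For a connected solvable $T$-invariant subgroup $B$ of $\Gh$, put
\[ \kappa_B=\gen{(B\cap\kappa(S))\oo:S\in\PP}. \]

\begin{lemma}\label{lem:closure}
Let $\kappa$ be a balanced family and $B$ as above.
\begin{enumerate}
\item If a connected $T$-invariant subgroup $X$ of a local subgroup
normalizes $B$, then it normalizes $\kappa_B$.
\item $(\kappa_B)_S\le\kappa(S)$ for all $S\in\PP$.
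\end{enumerate}
\end{lemma}

\begin{proof}
For $S$ big, the solvable group $(B\cap\kappa(S))\oo$ is $1$-generated. So
by \eqref{eq:weights},
\begin{equation}\label{eq:inside}
(B\cap\kappa(S))\oo\le\kappa_B .
\end{equation}

\emph{Ad 1.} Let $S_0$ have corank at most $e$. For $S\in\PP$ the subtorus
$S\wedge S_0$ is big, and $\kappa(S)\le\kappa(S\wedge S_0)$. By
\eqref{eq:inside}, $\kappa_B$ is generated by the groups
$(B\cap\kappa(S\wedge S_0))\oo$. Each of these is normalized by $X_{S_0}$.
Now use the fact that $X$ is $e$-generated.

\emph{Ad 2.} We may suppose that $B=\kappa_B$, and argue by induction on
its derived length. The group $B$ is generated by finitely many of the
subgroups $Y_i=(B\cap\kappa(S_i))\oo$ with $S_i\in\PP$. By
\eqref{eq:inside},
\[ [Y_i,Y_j]\le(B'\cap\kappa(S_i\wedge S_j))\oo\le\kappa_{B'} , \]
and $\kappa_{B'}$ is normal in $B$ by (1). So $B'=\kappa_{B'}$, and
$(B')_S\le\kappa(S)$ by induction.

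The abelian group $B/B'$ is a quotient of the direct product of the images
of the $Y_i$. By Lemma \ref{lem:cover}, $B_S$ is therefore generated by
$(B')_S$ and the groups $(Y_i)_S$. The latter lie in $\kappa(S)$ by
\eqref{eq:weights}.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $\mathcal N$ be the set of connected nilpotent $T$-invariant subgroups
$N$ with $N_S\le\Theta(S)$ for all $S\in\PP$. If $H$ is local, then
$\Theta_{F(H)}$ belongs to $\mathcal N$ by Lemma \ref{lem:closure}(2). It
contains every member of $\mathcal N$ lying in $H$, by Lemma
\ref{lem:balance}(2) and $1$-generation.

We claim that distinct maximal members of $\mathcal N$ have finite
intersection. Otherwise choose distinct maximal $N_1,N_2$ with
$D=(N_1\cap N_2)\oo\ne1$ of largest rank. The group $H=N\oo(D)$ is local.
Both groups $N\oo_{N_i}(D)$ properly contain $D$ and lie in
$\Theta_{F(H)}$. Let $N_3$ be a maximal member of $\mathcal N$ containing
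$\Theta_{F(H)}$. The choice of $D$ gives $N_1=N_3=N_2$, a contradiction.

For $S,S'\in\PP$, the groups $\Theta(S)$ and $\Theta(S')$ both lie in
$\Theta(S\wedge S')$, which belongs to $\mathcal N$ by \eqref{eq:weights}.
So one member of $\mathcal N$ contains them all, and
$K=\gen{\Theta(S):S\in\PP}$ is nilpotent. Now $K$ contains $\Theta(S)$ for
every big $S$. Hence, for $S_0$ of corank at most $e$, it is generated by
the groups $\Theta(S\wedge S_0)$ with $S\in\PP$, and so it is normalized by
$G_{S_0}$. By \eqref{eq:simple}, $K=1$.

If $H$ is local, Fact \ref{fact:standard}(1) applied to $\sigma(H)d(T)$
gives $[\sigma(H),T]\le F(H)$. Thus $[\Delta(S),T]\le\Theta(S)=1$ for $S$
big. So $\Delta(S)=\Delta(S)_T=\Delta(T)$. In particular $\Delta(T)$ is
normalized by every such $G_S$, and it is trivial by \eqref{eq:simple}.
\end{proof}

\section{Exotic factors}\label{sec:exotic}

We come to the main step.

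\begin{named}{Theorem 3}
Under $H(e)$, every factor of every group $G_S$ with $S\ne1$ is algebraic.
\end{named}

We begin by comparing factors of different centralizers. Let $Y$ be a
factor of $G_S$. Then $S\le S_Y$. By Lemma \ref{lem:cover}, $Y$ is also a
factor of $G_{S_1}$ whenever $S\le S_1\le S_Y$; we call this its
\emph{restriction}. The next lemma goes in the other direction.

\begin{lemma}\label{lem:lift}
Let $Y$ be an exotic factor of $G_S$ and let $1\ne S'\le S$. Then $Y$
determines an exotic factor $Y'$ of $G_{S'}$, its \emph{lift}, with the
following properties.
\begin{enumerate}
\item An element of $G_S$ acting trivially on $Y'$ acts trivially on $Y$.
In particular $S_{Y'}\le S_Y$.
\item If $S\le S_{Y'}$, then $Y$ is the restriction of $Y'$. Conversely, a
factor of $G_{S'}$ which restricts to $Y$ is $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a series $N_0>N_1>\cdots$ of connected normal subgroups of $G_{S'}$
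with abelian or quasisimple quotients. The groups $(N_i)_S$ form a normal
series of $G_S$. There is a unique $i$ such that $(N_i)_S$ acts nontrivially
on $Y$ and $(N_{i+1})_S$ acts trivially. By Lemma \ref{lem:cover}, the
quotient $(N_i)_S/(N_{i+1})_S$ is a finite extension of $(N_i/N_{i+1})_S$.
So $N_i/N_{i+1}$ is quasisimple. Let $Y'$ be its central quotient. Then $Y$
is $G_S$-isomorphic to a factor of $Y'_S$. If $Y'$ were algebraic, $Y'_S$
would be reductive and $Y$ would be algebraic. The remaining assertions
follow from this description and the uniqueness of $i$.
\end{proof}

Regard an exotic factor $Y$ with kernel $E$ as a factor of $G_E$. Call it
\emph{terminal} if its lift to $G_{S'}$ has kernel $E$ whenever
$1\ne S'\le E$. In that case all these groups $G_{S'}$ act on $Y$, and by
Lemma \ref{lem:lift}(2) the actions agree under restriction.

If $Y$ is not terminal, some lift has a kernel of smaller rank. Repeating
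this, we obtain:
\begin{equation}\label{eq:terminal}
\parbox{.82\textwidth}{For every exotic factor $Y$ of a group $G_S$ there
is a terminal factor $Y^*$, with kernel contained in $S_Y$, such that any
element of $G_{S_Y}$ acting trivially on $Y^*$ acts trivially on $Y$.}
\end{equation}

Let $Y$ be terminal with kernel $E$. For $S$ big we have $S\wedge E\ne1$,
so $G_S\le G_{S\wedge E}$ acts on $Y$. Let $\kappa^Y(S)$ be the connected
component of the kernel of this action. Then $\kappa^Y$ is a balanced
family, and
\begin{equation}\label{eq:kappa}
[G_S,E]\le\kappa^Y(S).
\end{equation}

\begin{proof}[Proof of Theorem 3]
Suppose that exotic factors of the groups $G_S$ exist. Let $S$ have least
rank among their kernels. Every exotic factor with kernel $S$ is then
terminal. Choose $X$ minimal among the connected normal subgroups of $G_S$
which act nontrivially on some exotic factor of $G_S$ with kernel $S$, and
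let $L$ be such a factor. We will contradict \eqref{eq:simple} by showing
that $X$ is normalized by every $G_{S_0}$ with $S_0$ of corank at most $e$.

By minimality $X$ is perfect. Let $X_0$ be the product of the connected
normal subgroups of $G_S$ properly contained in $X$. Then $X_0$ acts
trivially on every exotic factor of $G_S$ with kernel $S$. So $X/X_0$ is
quasisimple with central quotient $L$, and $X$ induces the group of inner
automorphisms on $L$.

\medskip\noindent
\emph{Step 1. For $1\ne S'\le S$, the only factor of $G_{S'}$ on which $X$
acts nontrivially is $L$.}

Suppose $X$ acts nontrivially on the factor $Y$ of $G_{S'}$. The group
$C\oo_X(Y)$ is normal in $G_S$ and proper in $X$, so it lies in $X_0$.

If $Y$ is algebraic, the image of $X$ is a perfect connected normal subgroup
of the reductive group $Y_S$. It is then a product of quasisimple algebraic
groups, and it has $L$ as a quotient. This is impossible.

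So $Y$ is exotic. As $[X,S_Y]\le C\oo_X(Y)\le X_0$, the torus $S_Y$ acts
trivially on $L$. Thus $S_Y\le S$, and $S_Y=S$ by the choice of $S$. Hence
$Y$ restricts to a factor of $G_S$ on which $X$ acts nontrivially and $X_0$
acts trivially. This factor is $L$, which proves Step 1.

\medskip
Taking $S'=S$, we see that $X_0$ is solvable. For $1\ne S'\le S$, let
$X(S')$ be the normal closure of $X$ in $G_{S'}$, and let
$B(S')=C\oo_{X(S')}(L)$. By Step 1, $X(S')$ acts trivially on the factors
other than $L$, and it induces inner automorphisms on $L$. Therefore
\[ X(S')=X\cdot B(S')\quad\text{and}\quad B(S')\le\sigma(G_{S'}). \]
Moreover $B(S')\le B(S'')$ when $1\ne S''\le S'$. Hence
$B(S')\le\Delta(S')$.

Now fix $S_0$ of corank at most $e$, and put $S'=S\wedge S_0$ and
$B=B(S')$. The rank of $S'$ is at least $2$. It need not be big, so Theorem
2 does not apply to $B$ directly. Let $B_1=[B,X]\le B$.

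\medskip\noindent
\emph{Step 2. $B_1=1$.}

Since $B_1$ is solvable, it suffices to show that $Z=(B_1)_{S_1}$ is
trivial for each $S_1\in\PP$. By Theorem 2 it suffices to show that
$Z\le\Delta(S_1)$. So let $1\ne S''\le S_1$ and let $Y$ be a factor of
$G_{S''}$. We must show that $Z$ acts trivially on $Y$.

If $Y$ is algebraic this follows from Lemma \ref{lem:balance}(1), because
$Z\le\Delta(S')$ and $S'$ has rank at least $2$.

Let $Y$ be exotic. We have $Z=[Z,S_Y]Z_{S_Y}$, and $[Z,S_Y]$ acts trivially
on $Y$. Take $Y^*$ as in \eqref{eq:terminal}, with kernel $E$. It suffices
to show that $Z_{S_Y}$ acts trivially on $Y^*$.

Suppose first that $E\le S$. Then $E=S$ by the choice of $S$. So $Y^*$
lifts to a factor of $G_{S'}$, on which $B\le\sigma(G_{S'})$ acts
trivially. This settles the first case.

Suppose now that $E\not\le S$. Then $E$ acts nontrivially on $L$, so
$[X,E]$ covers $L$. The group $X/[X,E]$ is both perfect and solvable, so
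\[ X=[X,E]. \]
Write $\kappa=\kappa^{Y^*}$. By Lemma \ref{lem:closure}(1), $\kappa_B$ is
normalized by $B$ and by $X$. The group $B$ is $1$-generated, and
\eqref{eq:kappa} gives $[B_{S_2},E]\le\kappa_B$ for all $S_2\in\PP$. So $E$
acts trivially on $B/\kappa_B$, and therefore so does $X=[X,E]$. Thus
$B_1\le\kappa_B$. By Lemma \ref{lem:closure}(2) we get $Z\le\kappa(S_1)$,
which says that $Z$ acts trivially on $Y^*$. This proves Step 2.

\medskip
Now $X(S')$ is a central product of the perfect group $X$ and the solvable
group $B$. So $X$ is the last term of its derived series, and $X$ is normal
in $G_{S'}\ge G_{S_0}$. As $S_0$ was arbitrary, \eqref{eq:simple} gives
$X=1$, a contradiction.
\end{proof}

\section{Identification}\label{sec:identification}

\begin{named}{Theorem 4}
Under $H(e)$, the group $G$ is algebraic.
\end{named}

We require two classical results. The first is read off from the
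classification of $p$-adic reflection groups. The one irreducible group over
$\mathbb Q_2$ which is not a Weyl group has dimension $3$.

\begin{fact}[\cite{CE}]\label{fact:CE}
A finite irreducible group generated by reflections of $\mathbb Q_2^{\,n}$,
with $n\ge4$, is the Weyl group of an irreducible root system in its
reflection representation.
\end{fact}

\begin{fact}[Curtis--Tits; see \cite{Ti,BB}]\label{fact:CT}
Let $\Pi$ be a connected Dynkin diagram with at least three nodes. Let $J$
be generated by subgroups $E_i$ $(i\in\Pi)$, each isomorphic to $SL_2$ or
$PSL_2$ over an algebraically closed field, and each with a distinguished
pair of opposite root subgroups $U_i^\pm$. Suppose that $E_i$ and $E_j$
commute when $i$ and $j$ are not joined. Suppose that when they are joined,
$\gen{E_i,E_j}$ is a quasisimple algebraic group of the type given by the
bond, in which $U_i^\pm$ and $U_j^\pm$ correspond to a pair of simple roots
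and their negatives. Then $J/Z(J)$ is a Chevalley group of type $\Pi$ over
an algebraically closed field.
\end{fact}

For $S$ big put $E_S=[G_S,T]$, so that $G_S=E_SG_T$.

\begin{lemma}\label{lem:levi}
The group $E_S$ is a central product of quasisimple algebraic groups, and
the sum of their ranks is at most the corank of $S$.
\end{lemma}

\begin{proof}
Let $1\ne S'\le S$ and let $L$ be a factor of $G_{S'}$. It is algebraic by
Theorem 3. The image of $\sigma(G_S)$ in $L$ lies in the center of the Levi
subgroup $L_S$, so $[\sigma(G_S),T]$ acts trivially on $L$. Hence
$[\sigma(G_S),T]\le\Delta(S)=1$. It follows that the normal closure of $T$
in $G_S$, and in particular $E_S$, centralizes $\sigma(G_S)$.

Modulo a finite central subgroup, $G_S/\sigma(G_S)$ is the direct product
of its factors. The torus $T$ maps onto a maximal $2$-torus of this product,
with $S$ in the kernel. This gives the bound on the ranks, and shows that
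$E_S$ covers the product. Thus $E_S=E_S'\,(E_S\cap\sigma(G_S))$, and $T$
centralizes $E_S/E_S'$. Since $E_S=[E_S,T]$, the group $E_S$ is perfect.
Now apply Fact \ref{fact:standard}(3).
\end{proof}

\begin{proof}[Proof of Theorem 4]
Let $\Sigma$ be the set of nontrivial groups $E_S$ with $S$ of corank $1$.
Each is of type $A_1$ and is normalized by $G_T$. By Theorem 3 and Lemma
\ref{lem:gen}, every $G_S$ with $S\ne1$ is $1$-generated. So $\Gh=\Gamma$
is generated by $\Sigma$ and $G_T$. Hence $\Sigma$ generates a nontrivial
perfect normal subgroup of $\Gh$, which must be $G$.

For $E=E_S\in\Sigma$, the torus $T$ is the product of $S$ and a maximal
$2$-torus of $E$. So the Weyl element of $E$ induces an automorphism $r_E$
of $T$. It acts as a reflection on the rational Tate module
$V\cong\mathbb Q_2^{\,n}$ of $T$, and it determines $S$, hence $E$. Let $W$
be the group generated by the $r_E$. It is finite, and it permutes
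$\Sigma$.

If $S$ has corank $2$, then $S$ is big. For $S\le S_1$ with $S_1$ of corank
$1$ we have $E_{S_1}=[(E_S)_{S_1},T]$. So the members of $\Sigma$
centralized by $S$ are exactly the root $SL_2$-subgroups of $E_S$ relative
to $T$. In particular any two members of $\Sigma$ are root subgroups of
this kind in a semisimple group $E_S$ of rank $2$.

We claim that $W$ is irreducible on $V$. A subtorus fixed pointwise by $W$
centralizes $\gen\Sigma=G$, so $W$ fixes no nonzero vector. Suppose that
the $r_E$ could be divided into two nonempty sets commuting with each
other. For $E$ and $E'$ from different sets, the corresponding group of
rank $2$ would have a reducible Weyl group, so $E$ and $E'$ would commute.
This contradicts the simplicity of $G$, and the claim follows.

As $n\ge4$, Fact \ref{fact:CE} shows that $W$ is an irreducible Weyl group
of rank $n$. The $r_E$ generate $W$ and are closed under conjugation. Each
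conjugacy class of reflections is detected by a sign character of $W$, so
every reflection of $W$ is some $r_E$. Choose Coxeter generators
$r_i=r_{E_i}$ for $1\le i\le n$.

For $i\ne j$, let $S$ be the subtorus of corank $2$ centralizing $E_i$ and
$E_j$. The pointwise stabilizer of $S$ in $W$ is the parabolic subgroup
$\gen{r_i,r_j}$. This is therefore the Weyl group of $E_S$. It follows that
$E_S=\gen{E_i,E_j}$ has type $A_1\times A_1$, $A_2$ or $B_2$ according as
$r_ir_j$ has order $2$, $3$ or $4$, and that $E_i$ and $E_j$ correspond to
a pair of simple roots. The Coxeter graph is a tree, so the signs of the
root subgroups $U_i^\pm$ can be chosen successively to meet the hypothesis
of Fact \ref{fact:CT}.

The group $J=\gen{E_1,\dots,E_n}$ induces $W$ on $T$, and every member of
$\Sigma$ is $W$-conjugate to some $E_i$. So $J=G$, and $G$ is a Chevalley
group over an algebraically closed field.
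\end{proof}

\section{Algebraicity}\label{sec:algebraicity}

We can now prove the results stated in the introduction. A simple group
which is not of $2^\perp$ type is algebraic \cite{ABC}. If $G$ has
$2^\perp$ type and toral rank at least $m\ge1$, choose a $2$-torus of
automorphisms of rank $m$ and enlarge it to a maximal $2$-torus $T$ of the
resulting group $\Gh$. Then $(G,T)$ is a toral pair of rank at least $m$.
Note also that the kernel of a factor $L$ has corank at most the toral rank
of $L$.

\begin{named}{Theorem 5}
Let $G$ be a simple group of finite Morley rank whose toral rank is at
least $n$, where $n\ge5$. Then one of the following holds.
\begin{enumerate}
\item $G$ is algebraic.
\item Some simple section of $G$ of odd type and Pr\"ufer rank at least $3$
has a strongly embedded subgroup.
\item Some proper non-algebraic simple section of $G$ has toral rank at
least $n-3$.
\end{enumerate}
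\end{named}

\begin{proof}
We may take a toral pair $(G,T)$ of rank at least $n$. Suppose that (2) and
(3) fail. By Corollary \ref{cor:twogen}, $\Gamma=\Gh$ and all exotic
factors are $2$-generated. Their kernels have corank at most $n-4$, hence
rank at least $4$. So $H(2)$ holds, and Theorem 4 gives (1).
\end{proof}

\begin{corollary}\label{cor:dyadic}
Let $G$ be simple and $d\ge1$. Suppose that the proper non-algebraic simple
sections of $G$ have toral rank at most $d$, and that $G$ has toral rank at
least $2d+2$. Then $G$ is algebraic or exceptional. In particular $G$ is
algebraic if it has no unipotent torsion.
\end{corollary}

\begin{proof}
We may take a toral pair $(G,T)$ of rank $n\ge2d+2\ge d+3$. An exotic
factor is centralized by its kernel, which has corank at most $d$. So it is
$d$-generated, and its kernel has rank at least $d+2$. If $\Gamma\ne\Gh$,
then $G$ is exceptional by Theorem 1. Otherwise $H(d)$ holds, and Theorem 4
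applies.
\end{proof}

\begin{corollary}\label{cor:reduction}
Consider simple groups of finite Morley rank without unipotent torsion. If
those of toral rank $3$, $4$ and $5$ are algebraic, then so are all those
of toral rank at least $3$.
\end{corollary}

\begin{proof}
The absence of unipotent torsion passes to sections. Indeed, $p$-elements
lift from quotients, and in a connected subgroup they lie in $p$-tori by
Fact \ref{fact:tori}(3). So no connected subgroup maps onto a nontrivial
unipotent $p$-group.

Let $G$ be a counterexample of least Morley rank. Its toral rank is at least
$6$, and its proper non-algebraic simple sections have toral rank at most
$2$. This contradicts Corollary \ref{cor:dyadic} with $d=2$.
\end{proof}

The same argument applies to arbitrary simple groups. The Algebraicity
Conjecture in toral rank at least $3$ follows from its cases of toral rank
$3$, $4$ and $5$, together with the nonexistence of exceptional groups of
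Pr\"ufer rank at least $6$.

\begin{corollary}\label{cor:Lstar}
Let $G$ be simple of odd type and Pr\"ufer rank $n\ge4$, and suppose that
its proper simple sections with involutions are algebraic. Then $G$ is
algebraic or exceptional, or some degenerate simple section of $G$ has
toral rank at least $n-2$.
\end{corollary}

\begin{proof}
Let $T$ be a maximal $2$-torus of $G$, and suppose that the last
alternative fails. Exotic factors have no involutions, so they are
$1$-generated by Lemma \ref{lem:gen}. Their kernels have rank at least $3$.
If $\Gamma\ne G$, then $G$ is exceptional by Theorem 1. Otherwise $H(1)$
holds, and Theorem 4 applies.
\end{proof}

\end{document}
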